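\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\allowdisplaybreaks[3]

\begin{document}

\title[Exceptional parameters for $\lambda$-expansions]{Entropy of finite Bernoulli convolutions, and the exceptional parameters in Diophantine approximation with $\lambda$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\lambda\in(\frac12,1)$ and $\alpha>1$, let $E_\lambda(\alpha)$ be the set of points that lie within $2^{-\alpha n}$ of a sum $(1-\lambda)\sum_{k=0}^n a_k\lambda^k$, $a_k\in\{0,1\}$, for infinitely many $n$. A theorem of Persson and Reeve states that $E_\lambda(\alpha)$ is in Falconer's class $\mathscr{G}^{1/\alpha}([0,1])$ for Lebesgue almost all $\lambda$. We show that Lebesgue measure can be replaced by any exact dimensional measure of positive dimension, and also by $1/\alpha$-dimensional Hausdorff measure. Moreover, in every compact subinterval of $(\frac12,1)$, the parameters for which the conclusion fails for some $\alpha$ form a set of packing dimension less than one.

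These results follow from estimates of the entropy of the sums at scales exponentially smaller than $\lambda^n$.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Diophantine approximation with $\boldsymbol{\lambda}$-expansions}

For $\lambda\in(\frac12,1)$ and $\alpha>1$, Persson and Reeve \cite{PR1,PR2} studied the set $E_\lambda(\alpha)=\limsup_{n}E_{\lambda,n}(\alpha)$, where $E_{\lambda,n}(\alpha)$ is the open $2^{-\alpha n}$-neighbourhood in $[0,1]$ of
\[
F_{\lambda,n}=\Bigl\{\,(1-\lambda)\sum_{k=0}^n a_k\lambda^k : a_k\in\{0,1\}\,\Bigr\}.
\]
As $F_{\lambda,n}$ has at most $2^{n+1}$ points, the Hausdorff dimension of $E_\lambda(\alpha)$ is at most $1/\alpha$. The problem is to decide when this bound is attained, in the strong sense of Falconer's intersection classes \cite{falconer}.

Write $\mathscr{M}^t_\infty(E)$ for the infimum of $\sum|D_i|^t$ over all covers of $E$ by dyadic intervals. A $G_\delta$ set $E\subset[0,1]$ belongs to $\mathscr{G}^s([0,1])$ if for every $t<s$ there is a $c>0$ such that $\mathscr{M}^t_\infty(E\cap D)\geq c|D|^t$ for all dyadic $D\subset[0,1]$. Such sets have Hausdorff dimension at least $s$, and so do their countable intersections. We denote the sets of exceptional parameters by
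\[
\mathscr{E}_\alpha=\bigl\{\,\lambda\in(\tfrac12,1):E_\lambda(\alpha)\notin\mathscr{G}^{1/\alpha}([0,1])\,\bigr\},
\qquad
\mathscr{E}=\bigcup_{\alpha>1}\mathscr{E}_\alpha .
\]

It was shown in \cite{PR1} that $\mathscr{E}_\alpha$ is dense, and, using transversality, that $\mathscr{E}_\alpha\cap(\frac12,\frac23)$ has Hausdorff dimension at most $1/\alpha$. Theorem~2 of \cite{PR2} states that the whole of $\mathscr{E}_\alpha$ has zero Lebesgue measure. Baker \cite{baker} obtained Khintchine type results, corresponding to $\alpha=1$, for Lebesgue almost all $\lambda\in(\frac12,0.668)$ and for reciprocals of Garsia numbers.

Let $B_r(\lambda)=[\lambda-r,\lambda+r]$. The lower and upper local dimensions $\underline{d}_\nu(\lambda)$ and $\overline{d}_\nu(\lambda)$ of a measure $\nu$ are the lower and upper limits of $\log\nu(B_r(\lambda))/\log r$ as $r\to0$. Our main result is the following.

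\begin{theorem}\label{the:main}
The exceptional sets have the following properties.
\begin{itemize}
\item[i)] If $\nu$ is a Borel probability measure on $(\frac12,1)$ with $\underline{d}_\nu=\overline{d}_\nu>0$ almost everywhere, then $\nu(\mathscr{E})=0$.
\item[ii)] For every $\alpha>1$, the set $\mathscr{E}_\alpha$ has zero $1/\alpha$-dimensional Hausdorff measure.
\item[iii)] For every compact interval $J\subset(\frac12,1)$, the set $\mathscr{E}\cap J$ has packing dimension less than $1$.
\end{itemize}
\end{theorem}

Each of the three parts implies Theorem~2 of \cite{PR2}, which we do not use. Part ii) extends the dimension bound of \cite{PR1} to all of $(\frac12,1)$. To our knowledge, i) and iii) are new also in $(\frac12,\frac23)$. Part i) applies to every Ahlfors regular measure of positive dimension and, by \cite{fenghu}, to every non-atomic self-similar measure, however small its dimension. For instance, almost every $\lambda>\frac12$ in the middle third Cantor set satisfies $E_\lambda(\alpha)\in\mathscr{G}^{1/\alpha}([0,1])$ for all $\alpha>1$.

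\begin{remark}
If $\lambda$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$, then $\#F_{\lambda,n}$ has exponential growth rate less than $2$, so $\lambda\in\mathscr{E}_\alpha$ for all $\alpha$. It is natural to conjecture that there are no other exceptions. We have not been able to prove this, nor that $\mathscr{E}$ has Hausdorff dimension zero. Our method compares $\lambda$ with nearby parameters, and gives no information at scales where there are none.
\end{remark}

Theorem~\ref{the:main} is deduced in Section~\ref{sec:main} from the entropy estimates that we describe next.

\subsection{Entropy of finite Bernoulli convolutions}

We write $\log$ for the logarithm to base $2$, $H$ for Shannon entropy, and $[x]_m=\lfloor2^mx\rfloor$. Let $\mathscr{P}_n$ be the set of polynomials $\sum_{k=0}^{n-1}a_kz^k$ with $a_k\in\{0,1\}$. With $f$ uniformly distributed in $\mathscr{P}_n$, put
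\[
H_\lambda(n,m)=H([f(\lambda)]_m),\qquad \theta=\log(1/\lambda)\in(0,1).
\]
Clearly $H_\lambda(n,m)\leq\min\{n,m\}+O(1)$ for $m\geq0$. For $m\leq\theta n$, this entropy is governed by the dimension of the infinite Bernoulli convolution. That dimension is $1$ outside a set of parameters of dimension zero by Hochman \cite{hochman}, and for every transcendental $\lambda\in(\frac12,1)$ by Varj\'u \cite{varju}. We need the finer scales $m>\theta n$.

\begin{theorem}\label{the:entropy}
For every compact interval $J\subset(\frac12,1)$ there is a $\gamma>0$ such that, for every Borel probability measure $\nu$ on $J$, the following holds for $\nu$-almost all $\lambda$.
\begin{itemize}
\item[i)] If $\underline{d}_\nu(\lambda)=\overline{d}_\nu(\lambda)>0$, then $H_\lambda(n,m)\geq\min\{n,m\}-o(n+m)$.
\item[ii)] If $\underline{d}_\nu(\lambda)\geq s$, where $0<s\leq1$, then $H_\lambda(n,m)\geq\min\{n,sm\}-o(n+m)$.
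\item[iii)] If $\overline{d}_\nu(\lambda)>1-\gamma$, then $\limsup_{n\to\infty}H_\lambda(n,n)/n=1$.
\end{itemize}
\end{theorem}

The closest results are projection theorems. The counterpart of ii), for projections of a fixed set along a non-degenerate curve, is Zahl's Kaufman type estimate \cite{zahl}. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}, building on Orponen and Shmerkin \cite{OS}, proved Marstrand's theorem for uniformly perfect measures of directions. The measures in i) need not be uniformly perfect; we compensate for this by using the shift of the digits.

The proof, which is in Section~\ref{sec:entropy}, does not use these theorems. We show that the distribution of $f(\lambda)$ near a typical point is almost independent of the increments of $f$ near $\lambda$. If this holds at two nearby parameters, then the distribution is almost translation invariant. The idea of deriving invariance from two product structures is borrowed from the high entropy method of Einsiedler and Katok \cite{EK}.

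\section{Proof of Theorem~\ref{the:entropy}}\label{sec:entropy}

\subsection{Some notation}

We fix $J$ and $\nu$, and all parameters lie in $J$. Unless otherwise stated, $c$, $C$ and implied constants are positive and depend only on $J$. The complex disc with centre $\lambda$ and radius $r$ is $D_r(\lambda)$, and $|\cdot|$ also denotes Lebesgue measure. We often use that $H(X\mid Y)\leq\log k$ if $X$ has at most $k$ possible values once $Y$ is known.

\subsection{Some lemmata on polynomials and entropy}

\begin{lemma}\label{lem:order}
There is an integer $K\geq1$ with the following property. Let $n$ be large, let $w\neq0$ be a difference of two elements of $\mathscr{P}_n$, and put $\|w\|_\lambda=\max_{0\leq i\leq K}|w^{(i)}(\lambda)|$. Then $\|w\|_\lambda\geq cn^{-K}\lambda^n$, and for $|z-\lambda|\leq1/(2n)$,
\[
\Bigl|w(z)-\sum_{i=0}^K\frac{w^{(i)}(\lambda)}{i!}(z-\lambda)^i\Bigr|\leq Cn^{2K+1}\|w\|_\lambda|z-\lambda|^{K+1}.
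\]
\end{lemma}

\begin{proof}
The power series with coefficients in $\{-1,0,1\}$ and non-zero constant term form a compact family of non-zero analytic functions on the unit disc. Hence there is a $K$ such that all of them satisfy $\|\cdot\|_\lambda\geq c$ on $J$. If the lowest term of $w$ is $\pm z^k$, then Leibniz' rule for $z^{-k}w$ gives $\|w\|_\lambda\geq cn^{-K}\lambda^k$. Since $|w|\leq C\lambda^k$ on $D_{1/n}(\lambda)$, Cauchy's estimates give the second inequality.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $k\geq0$ and $n'\geq n+k$, and let $f$ and $\tilde f$ be uniform in $\mathscr{P}_n$ and $\mathscr{P}_{n'}$. If $l\leq m_1\leq m_2$, then
\begin{multline*}
H\bigl([\tilde f(\lambda)]_{m_2+\theta k}\bigm|[\tilde f(\lambda)]_{m_1+\theta k},[\tilde f'(\lambda)]_l\bigr)\\
\geq H\bigl([f(\lambda)]_{m_2}\bigm|[f(\lambda)]_{m_1},[f'(\lambda)]_l\bigr)-O(1).
\end{multline*}
\end{lemma}

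\begin{proof}
Write $\tilde f=z^kf+f_0$, with $f_0$ independent of $f$. Once $f_0$, $[f(\lambda)]_{m_1}$ and $[f'(\lambda)]_l$ are known, the conditioning variables on the left have $O(1)$ possible values, because $k\lambda^{k-1}$ is bounded. Once $f_0$ and $[\tilde f(\lambda)]_{m_2+\theta k}$ are known, $[f(\lambda)]_{m_2}$ has $O(1)$ possible values. The lemma follows since conditioning decreases entropy.
\end{proof}

The next lemma is needed only for part iii).

\begin{lemma}\label{lem:derivative}
There is a $c_0\in(0,1]$ such that, if $0\leq l\leq\min\{m,\theta n\}$, then
\[
H([f(\lambda)]_m,[f'(\lambda)]_l)\geq(1+c_0)l+H_\lambda(n-\lceil l/\theta\rceil,m-l)-O(\log(n+2)).
\]
\end{lemma}

\begin{proof}
Let $X=([f(\lambda)]_l,[f'(\lambda)]_l)$. The first $\lceil l/\theta\rceil$ digits of $f$ determine $X$ up to $O(n+1)$ choices. Conditioning on these digits, we see that $H([f(\lambda)]_m\mid X)$ is at least $H_\lambda(n-\lceil l/\theta\rceil,m-l)-O(\log(n+2))$. It remains to estimate $H(X)$.

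Peres and Solomyak \cite{PS} proved that a series $g(x)=1+\sum_{k\geq1}b_kx^k$ with $b_k\in\{-1,0,1\}$ has no double zero in $[0,2^{-2/3}]$. They also proved that it has none in $[0,2^{-1/2}]$, provided that $b_k=0$ for all $k\equiv1$, or for all $k\equiv2$, modulo $3$.

Given $\lambda_0\in J$, choose an integer $d$ with $\lambda_0^d\in(\frac12,2^{-1/2}]$. Let $\mathscr{S}=\{di:i\geq0\}$ if $\lambda_0^d\leq2^{-2/3}$, and $\mathscr{S}=\{di:i\geq0,\ i\not\equiv2\bmod3\}$ otherwise. In both cases the density $\varrho$ of $\mathscr{S}$ exceeds $\log(1/\lambda_0)$. A non-zero polynomial $w$ with coefficients in $\{-1,0,1\}$ and exponents in $\mathscr{S}$ has the form $\pm z^kg(z^d)$, where $g$ belongs to a compact family without double zeros at $\lambda_0^d$. So for $\lambda$ near $\lambda_0$,
\[
|w(\lambda)|+|w'(\lambda)|\geq c\lambda^k/(k+1).
\]
Hence $X$ and the digits outside $\mathscr{S}$ determine the digits in $\mathscr{S}$ up to position $l/\theta-O(\log(n+2))$. Thus $H(X)\geq\varrho l/\theta-O(\log(n+2))$. We conclude by covering $J$ with finitely many neighbourhoods, on each of which $\varrho/\theta$ stays away from $1$.
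\end{proof}

\subsection{Noisy observations}

Let $q$ be a positive semidefinite quadratic form on the real polynomials of degree less than $n$. Choose a linear map $\Gamma$ into a Euclidean space with $|\Gamma w|^2=q(w)$, and put $O_q=\Gamma f+W$, where $W$ is a standard Gaussian vector independent of $f$. We use two standard facts.

First, the laws of $O_q$ given $f=g_1$ and given $f=g_2$ are at total variation distance at most $q(g_1-g_2)^{1/2}$. Second, if $q\leq q'$, then $\Gamma$ is the composition of the corresponding map $\Gamma'$ with a linear map of norm at most one. We may then realise $O_q$ as a function of $O_{q'}$ and independent noise, and we always do so. In particular, the choice of $\Gamma$ does not matter below.

Let $\chi(y)=1/(1+y^2)$ and $\psi=\chi'/\chi$. Then $|\psi|\leq1$, $|\psi'|\leq2$, and
\begin{equation}\label{eq:chi}
\chi(y+z)\leq2(1+z^2)\chi(y).
\end{equation}
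Let $Z$ be an independent Cauchy variable, with density $\chi/\pi$. For an integer $m$ we put $Y_m=2^mf(\lambda)+Z$ and
\begin{align*}
p_m(y\mid O_q)&=\sum_{g\in\mathscr{P}_n}\Prob(f=g\mid O_q)\,\chi(y-2^mg(\lambda)),\\
I_{m,q}(f)&=-\E\bigl[\log p_m(2^mf(\lambda)\mid O_q)\bigm|f\bigr].
\end{align*}
Thus $p_m/\pi$ is the conditional density of $Y_m$. For an integer $h\geq1$, let
\[
R_{m,q}=I_{m,q}-I_{m-h,q}.
\]
This measures the entropy gained between two scales near the point $f(\lambda)$.

\begin{lemma}\label{lem:information}
The following estimates hold with absolute constants.
\begin{itemize}
\item[a)] $\E I_{m,0}=H_\lambda(n,m)+O(1)$. If $q(w)=4^lw'(\lambda)^2$, then $\E I_{m,q}=H([f(\lambda)]_m\mid[f'(\lambda)]_l)+O(1)$.
\item[b)] $\Var I_{m,q}\leq Cn$ and $\sum_{m=0}^N\Var R_{m,q}\leq C(hn+N)$.
\item[c)] If $q\leq q'$, then $\E(R_{m,q'}-R_{m,q})^+\leq C$.
\end{itemize}
\end{lemma}

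\begin{proof}
By \eqref{eq:chi}, the function $\tilde I_m=-\E[\log p_m(Y_m\mid O_q)\mid f]$ differs from $I_{m,q}$ by $O(1)$.

a) Let $\Ent$ denote differential entropy, so that $\E\tilde I_m=\Ent(Y_m,O_q)-\Ent(O_q)-\log\pi$. Let $X$ be a finitely supported vector in dimension one or two, and let $W'$ be independent noise with Cauchy or Gaussian coordinates. Then $\Ent(X+W')=H(\lfloor X\rfloor)+O(1)$. Indeed, $\Ent(X+W')\leq H(\lfloor X+W'\rfloor)$ gives one inequality, and
\[
\Ent(X+W')\geq H(\lfloor X\rfloor)-H(\lfloor X\rfloor\mid X+W')+\Ent(W')
\]
gives the other. This proves a).

b) The Efron--Stein inequality \cite[Section~3.1]{BLM} gives $\Var F\leq\sum_k\E(F-F_k)^2$ whenever each $F_k$ does not depend on the digit $a_k$. Define $\tilde I_m^k$ like $\tilde I_m$, but with $p_m$ conditioned also on $a_k$. This function does not depend on $a_k$, since the contribution of $a_k$ can be subtracted from $Y_m$ and $O_q$. Put $P^a_m=\Prob(a_k=a\mid Y_m,O_q)$ and $P^a=\Prob(a_k=a\mid O_q)$. By Bayes' rule,
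\[
\tilde I_m-\tilde I^k_m=\E\bigl[\log P^{a_k}_m-\log P^{a_k}\bigm|f\bigr].
\]
Both logarithms have bounded second moment, since $x\log^2x$ is bounded on $(0,1]$. This gives the first estimate.

For the second, the stability of the Cauchy law allows us to couple the $Y_m$ by $Y_{m-1}=(Y_m+Z_m)/2$, with independent Cauchy variables $Z_m$. Then $(P^a_m)_m$ is a martingale. The inequality $|\ln r|\leq|r-1|/\sqrt r$, with $r=\sqrt{y/x}$, gives $y\ln^2(y/x)\leq4(\sqrt y-\sqrt x)^2/\sqrt x$ for $x,y\in(0,1]$. Hence
\[
\E\ln^2\frac{P^{a_k}_m}{P^{a_k}_{m-h}}
=\sum_a\E\Bigl[P^a_m\ln^2\frac{P^a_m}{P^a_{m-h}}\Bigr]
\leq8\sum_a\Bigl(\E\sqrt{P^a_{m-h}}-\E\sqrt{P^a_m}\Bigr).
\]
The sum over $m$ telescopes and is at most $16h$. Summing over $k$ proves b).

c) Put
\[
\rho_q=\frac{p_{m-h}(2^{-h}Y_m\mid O_q)}{p_m(Y_m\mid O_q)}
=\E\Bigl[\frac{\chi(2^{-h}Z)}{\chi(Z)}\Bigm|Y_m,O_q\Bigr].
\]
Then $\rho_q=\E[\rho_{q'}\mid Y_m,O_q]$, so $\E(\rho_{q'}/\rho_q)=1$ and $\E\log^+(\rho_{q'}/\rho_q)\leq C$. By \eqref{eq:chi}, we have $R_{m,q}=\E[\log\rho_q\mid f]+O(1)$, and likewise for $q'$. Jensen's inequality finishes the proof.
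\end{proof}

\subsection{Comparing two parameters}

From now on, $M$ is a large power of two, and
\[
L=\log M,\qquad h=\lfloor\sqrt L\rfloor,\qquad\Lambda=2^h=M^{o(1)}.
\]
For given $n$ and $m$, define
\[
\sigma_{\lambda,q}(f,y)=\E\bigl[(\ln p_m)'(2^mf(\lambda)+y\mid O_q)\bigm|f\bigr].
\]
The derivative $(\ln p_m)'$ is a weighted mean of values of $\psi$. Its own derivative is the corresponding mean of $\psi'$ plus the variance of $\psi$. Hence $\sigma_{\lambda,q}(f,\cdot)$ is bounded by $1$ and is $3$-Lipschitz.

We will use the forms
\[
q_{\lambda,j}(w)=4^m\int_{D_{2^{-j}}(\lambda)}|w'|^2,
\]
where the integral is with respect to area, and we write $\sigma_{\lambda,j}$ for $\sigma_{\lambda,q_{\lambda,j}}$. Put
\[
\delta_j(\lambda,\lambda',f)=\frac1\pi\int|\sigma_{\lambda,j+L}(f,y)-\sigma_{\lambda',j+L}(f,y)|\,\chi(y)\dd y.
\]
Let $\Delta_\lambda(n,m,j)$ be the mean of $\delta_j(\lambda,\lambda',f)$ when $f$ is uniform in $\mathscr{P}_n$ and $\lambda'$ is chosen independently from the normalised restriction of $\nu$ to $B_{2^{-j}}(\lambda)$. Finally, let $\beta(j)=-\log\nu(B_{2^{-j}}(\lambda))$.

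\begin{lemma}\label{lem:regular}
For $\nu$-almost all $\lambda$ and all large $M$, depending on $\lambda$, we have
\begin{gather}
\sum_{0\leq n,m,j\leq LM}\Delta_\lambda(n,m,j)\leq M^{11/4},\label{eq:reg1}\\
\beta(j')-\beta(j)\leq j'-j+4L\quad\text{for integers }0\leq j\leq j'\leq LM.\label{eq:reg2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $n$ and $m$, and let
\[
S_{\lambda,q}=(\ln p_m)'(Y_m\mid O_q)=\E[\psi(Z)\mid Y_m,O_q].
\]
Then $\sigma_{\lambda,q}(f,Z)=\E[S_{\lambda,q}\mid f,Z]$. Put $e_\lambda(q)=\E S_{\lambda,q}^2\in[0,1]$. If $q\leq q'$, then $\E(S_{\lambda,q'}-S_{\lambda,q})^2=e_\lambda(q')-e_\lambda(q)$, by orthogonality. Therefore the numbers
\[
\eta_j(\lambda)=\bigl(e_\lambda(q_{\lambda,j-L-1})-e_\lambda(q_{\lambda,j+L})\bigr)^{1/2}
\]
satisfy $\sum_j\eta_j(\lambda)^2\leq2L+1$.

Let $|\lambda-\lambda'|\leq2^{-j}$ and $q=q_{\lambda,j-L}$. For $x\in\{\lambda,\lambda'\}$ we have $q_{x,j+L}\leq q\leq q_{x,j-L-1}$. Hence
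\begin{equation}\label{eq:sandwich}
\E\delta_j(\lambda,\lambda',f)\leq\eta_j(\lambda)+\eta_j(\lambda')+\E|S_{\lambda,q}-S_{\lambda',q}|,
\end{equation}
where the same $f$, $Z$ and $O_q$ are used for both parameters.

We claim that the last term is $O(1/M)$. By the mean value inequality for $|w'|^2$, the linear form $\ell(w)=2^m(w(\lambda')-w(\lambda))$ satisfies $\ell^2\leq CM^{-2}q$. Thus $\ell(w)=\langle\xi,\Gamma w\rangle$ for a vector $\xi$ with $|\xi|\leq C/M$.

Let $P$ be the conditional law of $f$ given $(Y_m,O_q)$, and put $y_g=Y_m-2^mg(\lambda)$. Then $S_{\lambda,q}$ is the $P$-mean of $\psi(y_g)$. To obtain $S_{\lambda',q}$, we replace $y_g$ by $y_g+\ell(f-g)$, multiply $P(g)$ by $\chi(y_g+\ell(f-g))/\chi(y_g)$, and renormalise. Since $\ln\chi$ and $\psi$ are Lipschitz, with constants $1$ and $2$,
\[
|S_{\lambda,q}-S_{\lambda',q}|\leq4\sum_gP(g)\bigl(\exp|\ell(f-g)|-1\bigr).
\]
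If $g$ is sampled from $P$, then $(g,O_q)$ has the same law as $(f,O_q)$. So both $\langle\xi,O_q\rangle-\ell(f)$ and $\langle\xi,O_q\rangle-\ell(g)$ are centred Gaussian variables with standard deviation $|\xi|$. The claim now follows from the Cauchy--Schwarz inequality.

Considering the two halves of $B_r(\lambda')$ separately, we see that $\int_{B_r(\lambda')}\nu(B_r(\lambda))^{-1}\dd\nu(\lambda)\leq2$. So \eqref{eq:sandwich} gives
\[
\int\Delta_\lambda(n,m,j)\dd\nu(\lambda)\leq3\int\eta_j\dd\nu+C/M.
\]
By the Cauchy--Schwarz inequality, the integral of the left side of \eqref{eq:reg1} is at most $M^{5/2+o(1)}$.

Partitioning $J$ into intervals of length $2^{-j'}$, we also find that $\int2^{\beta(j')-\beta(j)}\dd\nu\leq C2^{j'-j}$. As $M$ runs through powers of two, both assertions follow from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

The following lemma turns the comparison into entropy growth.

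\begin{lemma}\label{lem:invariance}
Let $M$ be large, $|\lambda-\lambda'|\leq2^{-j}$ and $f,g\in\mathscr{P}_n$. Put $w=f-g$ and $\tau=2^m(w(\lambda')-w(\lambda))$. Suppose that
\begin{itemize}
\item[a)] $\delta_j(\lambda,\lambda',f)$ and $\delta_j(\lambda,\lambda',g)$ are at most $M^{-1/8}$,
\item[b)] $|w|\leq2^{-m}$ on $D_{2^{2-j}}(\lambda)$,
\item[c)] $M^{-1/20}\leq|\tau|\leq1/\Lambda$.
\end{itemize}
Then $R_{m,q}(f)\geq h-C$, where $q=q_{\lambda,j+L}$.
\end{lemma}

\begin{proof}
Write $\sigma_x=\sigma_{x,j+L}$ for $x\in\{\lambda,\lambda'\}$. By a) and the Lipschitz property, we have $|\sigma_\lambda-\sigma_{\lambda'}|\leq C\Lambda M^{-1/16}$ for $|y|\leq3\Lambda$, both at $f$ and at $g$. By b) and Cauchy's estimates, $q_{x,j+L}(w)\leq CM^{-2}$. The total variation bound therefore gives
\[
|\sigma_x(f,y)-\sigma_x(g,y+2^mw(x))|\leq C/M
\]
for all $y$. For $|y|\leq2\Lambda$ we obtain, with errors $O(\Lambda M^{-1/16})$,
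\begin{align*}
\sigma_\lambda(f,y)\approx\sigma_{\lambda'}(f,y)&\approx\sigma_{\lambda'}(g,y+2^mw(\lambda'))\\
&\approx\sigma_\lambda(g,y+2^mw(\lambda'))\approx\sigma_\lambda(f,y+\tau).
\end{align*}
We iterate this at most $\Lambda/|\tau|$ times. By c), for $|y|\leq\Lambda$,
\[
|\sigma_\lambda(f,y)-\sigma_\lambda(f,0)|\leq3|\tau|+C\Lambda^2M^{1/20-1/16}\leq4/\Lambda.
\]

The function $F(y)=\E[\ln p_m(2^mf(\lambda)+y\mid O_q)\mid f]$ has derivative $\sigma_\lambda(f,y)$. Hence its mean over $[-\Lambda,\Lambda]$ is at least $F(0)-4$. Considering $|x|\leq2\Lambda$ and $|x|>2\Lambda$ separately, one checks that $\chi(x/\Lambda)\geq c\int_{-\Lambda}^\Lambda\chi(x+y)\dd y$. By Jensen's inequality,
\[
\ln p_{m-h}(2^{m-h}f(\lambda)\mid O_q)\geq\ln(2c\Lambda)+\frac1{2\Lambda}\int_{-\Lambda}^\Lambda\ln p_m(2^mf(\lambda)+y\mid O_q)\dd y.
\]
Taking the expectation given $f$ proves the lemma.
\end{proof}

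\subsection{Limits of the entropy}

We call $\lambda$ \emph{regular} if it is transcendental, lies in the support of $\nu$, and satisfies the conclusion of Lemma~\ref{lem:regular}. Since $\overline{d}_\nu$ vanishes at atoms, almost every $\lambda$ with $\overline{d}_\nu(\lambda)>0$ is regular.

Fix a regular $\lambda$. For $u,t\geq0$ and $v,l\in\R$, with $f$ uniform in $\mathscr{P}_{\lfloor uM\rfloor}$, put
\[
A_M(u,v,l)=\frac1MH([f(\lambda)]_{vM},[f'(\lambda)]_{lM}),\qquad b_M(t)=\frac1M\beta(\lfloor tM\rfloor).
\]
On bounded sets, and up to errors $o(1)$, these functions are non-decreasing and $1$-Lipschitz in each variable. For $b_M$, this is \eqref{eq:reg2}. So every sequence $M\to\infty$ has a subsequence along which they converge locally uniformly, to functions $A$ and $b$ with the same properties.

We fix such a limit. Then $G(u,v)=A(u,v,0)$ is the limit of $H_\lambda(\lfloor uM\rfloor,vM)/M$. We have $A(u,v,l)\leq u$, and $G(u,v)\leq v$ for $v\geq0$. If $G(u,v)=v$, then $G(u',v')=v'$ for all $u'\geq u$ and $0\leq v'\leq v$.

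By Varj\'u's theorem, the random series $X=\sum_{k\geq0}a_k\lambda^k$ has a law of dimension one, so $H([X]_m)=m-o(m)$. Its $n$th partial sum is within $C\lambda^n$ of $X$. Hence
\begin{equation}\label{eq:varju}
G(u,v)=v\qquad\text{for }0\leq v\leq\theta u.
\end{equation}
Lemma~\ref{lem:derivative} gives
\begin{equation}\label{eq:derivative}
A(u,v,l)\geq(1+c_0)l+G(u-l/\theta,v-l)\qquad\text{for }0\leq l\leq\min\{v,\theta u\}.
\end{equation}

Let $\mathscr{B}\subset[0,\infty)$ be the support of the measure $\mathrm{d}b$. This is the set of scales at which $\nu$ branches near $\lambda$. It has no isolated points, and
\begin{equation}\label{eq:branching}
|\mathscr{B}\cap[0,t]|\geq b(t).
\end{equation}
The next proposition is the main step. It says that, unless $f$ is essentially determined by its value, branching forces the entropy to grow at the maximal rate.

\begin{proposition}\label{pro:main}
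Suppose that $\theta u<v$ and $G(u,v)<u$. Then there are $l_1,\ldots,l_K\geq0$ such that the function
\[
\phi(t)=\min_{1\leq i\leq K}(l_i+it)
\]
satisfies $\phi(0)\leq\theta u$ and has the following properties.
\begin{itemize}
\item[a)] If $t\in\mathscr{B}$, $\phi(t)<v$, $0\leq l\leq\phi(t)-t$ and $r>0$, then $A(u+r,\cdot,l)$ has slope one on $[\phi(t),\phi(t)+\theta r]$.
\item[b)] If $\phi(t^*)=v$, $0\leq t_1\leq t^*$ and $0\leq l\leq\phi(t_1)-t_1$, then
\[
A(u,v,l)-A(u,\phi(t_1),l)\geq|\phi(\mathscr{B}\cap[t_1,t^*])|.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Since $\phi(t)-t$ is non-decreasing, a) implies the inequality in b) with $u+r$ in place of $u$. Letting $r\to0$ gives b). So it is enough to construct $\phi$ and prove a).

\emph{The function $\phi$.} By \eqref{eq:reg1}, we can choose $n=(u+o(1))M$ with
\begin{equation}\label{eq:goodn}
\sum_{0\leq m,j\leq LM}\Delta_\lambda(n,m,j)\leq M^{9/5}.
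\end{equation}
Let $f$ be uniform in $\mathscr{P}_n$, and put $V=[f(\lambda)]_{vM}$. After passing to a subsequence, the limits
\[
\Phi_i(l)=\lim\frac1MH([f^{(i)}(\lambda)]_{lM}\mid V),\qquad1\leq i\leq K,
\]
exist. They are continuous and non-decreasing, and vanish at $0$. Let $l_i$ be the largest $l\in[0,v]$ with $\Phi_i(l)=0$, and let $U$ be the tuple consisting of $V$ and all $[f^{(i)}(\lambda)]_{l_iM}$. Then $H(U\mid V)=o(M)$. If all $l_i$ exceeded $\theta u$, then $U$ would determine $f$ by Lemma~\ref{lem:order}, and we would have $G(u,v)=u$. Hence $\phi(0)\leq\theta u$.

Since $\mathscr{B}$ has no isolated points and $A$ is continuous, it suffices to prove a) when $t>0$ and the minimum defining $\phi(t)$ is attained at a single index $i$. Note that $l_i<v$. Fix $\varepsilon>0$ so that $(2K+4)\varepsilon$ is smaller than $t$, than $v-\phi(t)$, and than $l_{i'}+i't-\phi(t)$ for all $i'\neq i$. In the rest of this proof, $c$ and $C$ may depend on everything fixed so far, but not on $M$.

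\emph{A branching scale.} Since $b(t+\varepsilon)>b(t-\varepsilon)$, the sum of $\beta(j+h)-\beta(j)$ over the integers $j$ with $|j/M-t|\leq\varepsilon$ is at least $chM$. By \eqref{eq:reg2}, each term is at most $5L$, so at least $cM/L$ of the terms are at least $1$. In view of \eqref{eq:goodn}, we can fix such a $j$ with
\begin{equation}\label{eq:goodj}
\beta(j+h)-\beta(j)\geq1,\qquad\sum_{0\leq m\leq LM}\Delta_\lambda(n,m,j)\leq M^{5/6}.
\end{equation}

\emph{A resolution.} Write $X=f^{(i)}(\lambda)$. Since $\Phi_i(l_i+\varepsilon)>0$, the sum of $H([X]_{d+h}\mid U,[X]_d)$ over the integers $d\in[l_iM,(l_i+\varepsilon)M]$ is at least $chM$. Each term is at most $h$. So for at least $cM$ values of $d$,
\begin{equation}\label{eq:goodd}
H([X]_{d+h}\mid U,[X]_d)\geq ch.
\end{equation}
Put $l'=(l-K\varepsilon)M$ and $q(w)=4^{l'}w'(\lambda)^2$. By \eqref{eq:goodj} and Lemma~\ref{lem:information}b), all but $o(M)$ of the integers $m\in[0,vM]$ satisfy
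\begin{equation}\label{eq:goodm}
\Delta_\lambda(n,m,j)\leq M^{-1/7},\qquad\Var R_{m,q}\leq h^{3/2}.
\end{equation}
We can therefore fix $d$ satisfying \eqref{eq:goodd} such that \eqref{eq:goodm} holds for
\[
m=d+ij-2h.
\]
Then $|m/M-\phi(t)|\leq(K+2)\varepsilon$. The assumption $l\leq\phi(t)-t$ gives $l'+j+L\leq m$ for large $M$. Hence $q\leq q_{\lambda,j+L}$, by the mean value inequality.

\emph{A pair of polynomials.} Let $f$ and $g$ be conditionally independent samples given $(U,[X]_d)$. Both are uniform in $\mathscr{P}_n$. Their difference $w=f-g$ satisfies
\[
|w(\lambda)|\leq2^{-vM},\qquad|w^{(i)}(\lambda)|\leq2^{-d},\qquad|w^{(i')}(\lambda)|\leq2^{-l_{i'}M}\quad(1\leq i'\leq K).
\]
In particular $\|w\|_\lambda\leq2^{-\phi(0)M}$. Since $\phi(0)+Kt\geq\phi(t)$, Lemma~\ref{lem:order} and the choice of $\varepsilon$ give
\begin{equation}\label{eq:monomial}
w(z)=\frac{w^{(i)}(\lambda)}{i!}(z-\lambda)^i+O(2^{-d-ij-\varepsilon M})\qquad\text{on }D_{2^{2-j}}(\lambda).
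\end{equation}
On the event $|w^{(i)}(\lambda)|<2^{-d-h}$, the polynomial $g$ determines $[X]_{d+h}$ up to three choices. So the entropy in \eqref{eq:goodd} is at most $1+\log3+h\,\Prob(|w^{(i)}(\lambda)|\geq2^{-d-h})$. It follows that $|w^{(i)}(\lambda)|\geq2^{-d-h}$ with probability at least $c$.

Choose $\lambda'$ independently from the normalised restriction of $\nu$ to $B_{2^{-j}}(\lambda)$. By \eqref{eq:goodj}, we have $|\lambda'-\lambda|>2^{-j-h}$ with probability at least $\frac12$. When both these events occur, \eqref{eq:monomial} shows that $|w|\leq C2^{-m-2h}$ on $D_{2^{2-j}}(\lambda)$, and that
\[
2^m|w(\lambda')-w(\lambda)|\geq c2^{-(i+3)h}.
\]
So b) and c) of Lemma~\ref{lem:invariance} hold. By \eqref{eq:goodm} and Markov's inequality, a) of that lemma holds with probability $1-o(1)$.

We conclude that $R_{m,q_{\lambda,j+L}}(f)\geq h-C$ with probability at least $c$. By Lemma~\ref{lem:information}c), the same is true of $R_{m,q}(f)$, with other constants. The variance bound in \eqref{eq:goodm} then forces $\E R_{m,q}\geq h-Ch^{3/4}$. By Lemma~\ref{lem:information}a),
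\begin{equation}\label{eq:window}
H\bigl([f(\lambda)]_m\bigm|[f(\lambda)]_{m-h},[f'(\lambda)]_{l'}\bigr)\geq h-Ch^{3/4}.
\end{equation}

\emph{Shifting the digits.} Let $n'=\lfloor(u+r)M\rfloor$. Every integer $m'\in[m,m+\theta(n'-n)]$ is within distance one of some $m+\theta k$ with $0\leq k\leq n'-n$. By Lemma~\ref{lem:shift}, inequality \eqref{eq:window} therefore holds for $f$ uniform in $\mathscr{P}_{n'}$, with any such $m'$ in place of $m$. We add these inequalities for $m'=m+h,m+2h,\ldots$, divide by $M$, and let $M\to\infty$. Since $A$ is $1$-Lipschitz in each variable, we get
\[
A(u+r,\phi(t)+\theta r,l)-A(u+r,\phi(t),l)\geq\theta r-(4K+4)\varepsilon.
\]
As $\varepsilon$ is arbitrarily small, this proves a).
\end{proof}

\subsection{Final part of the proof of Theorem~\ref{the:entropy}}

Let $\lambda$ be regular. We begin with i) and ii). In case i), every limit $b$ is a non-zero linear function, so $\mathscr{B}=[0,\infty)$, and we put $s=1$. In case ii), we have $b(t)\geq st$. In both cases $|\mathscr{B}\cap[0,t]|\geq st$ for all $t$, by \eqref{eq:branching}.

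It suffices to show that every limit satisfies $G(u,v)\geq\min\{u,sv\}$ for $u,v\geq0$. Indeed, from any sequence of pairs $(n,m)$ we can extract such a limit, by choosing $M$ with $M/2<n+m\leq M$.

By \eqref{eq:varju}, we may assume that $\theta u<v$ and $G(u,v)<u$. We apply Proposition~\ref{pro:main}b) with $t_1=l=0$. Since $\phi'$ is positive and non-increasing, and $G(u,\phi(0))=\phi(0)$ by \eqref{eq:varju},
\[
G(u,v)\geq\phi(0)+\int_{\mathscr{B}\cap[0,t^*]}\phi'(t)\dd t\geq\phi(0)+s(v-\phi(0))\geq sv.
\]
This proves i) and ii).

We turn to iii). Choose $\theta_0>0$ with $\theta_0\leq\theta\leq1-\theta_0$ on $J$. Put $C_1=4/(c_0\theta_0^2)$, and fix $\gamma>0$ with
\begin{equation}\label{eq:gamma}
\gamma\leq\frac{c_0\theta_0^2}{48K},\qquad\gamma(C_1+2)<\frac{\theta_0}{4K}.
\end{equation}
If $\overline{d}_\nu(\lambda)>1-\gamma$, then there is a limit with $b(t_0)>(1-\gamma)t_0$ for some $t_0\in[\frac12,1]$. Let $\omega$ maximise $\gamma t-|[0,t]\setminus\mathscr{B}|$ over $t\in[0,t_0]$. The maximum is positive by \eqref{eq:branching}, so $\omega>0$, and
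\begin{equation}\label{eq:gaps}
|[t,\omega]\setminus\mathscr{B}|\leq\gamma(\omega-t)\qquad\text{for }0\leq t\leq\omega.
\end{equation}
We will prove that
\begin{equation}\label{eq:induction}
G(\omega-T/2,\omega-T)=\omega-T\qquad\text{for }0<T\leq\omega.
\end{equation}
Letting $T\to0$ then gives $G(\omega,\omega)=\omega$, which implies iii).

By induction, it is enough to prove \eqref{eq:induction} for a given $T$, assuming it for all values in $[3T/2,\omega]$. This assumption is empty if $3T/2>\omega$. Put
\[
v=\omega-T,\qquad u=v+T/4.
\]
We must show that $G(u+T/4,v)=v$, and by \eqref{eq:varju} we may assume that $v>\theta u$. Since $G(u,v)\leq v<u$, Proposition~\ref{pro:main} applies. Let $\phi(t^*)=v$ and $d=v-t^*\geq0$. Recall that the slopes of $\phi$ lie between $1$ and $K$.

We first show that $d\leq C_1T$. Suppose not, and put $x=\theta_0d/2$ and $l=\theta x/4$. Then $x\geq T$, and
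\[
v-\phi(0)\geq v-\theta u\geq\theta_0d-T/4\geq x.
\]
So there is a $t_1\in[0,t^*]$ with $\phi(t_1)=v-x$. We have $\phi(t_1)-t_1\geq d-x\geq l$ and $\omega-t_1\leq T+d+x\leq3d$. Proposition~\ref{pro:main}b), together with \eqref{eq:gaps} and \eqref{eq:derivative}, gives
\begin{align*}
u\geq A(u,v,l)&\geq A(u,v-x,l)+x-3K\gamma d\\
&\geq(1+c_0)l+G(u-x/4,v-x-l)+x-3K\gamma d.
\end{align*}
Now $u-x/4\geq\omega-(T+x)/2$ and $2T\leq T+x\leq\omega$. So \eqref{eq:induction} for $T+x$ shows that $G(u-x/4,v-x-l)=v-x-l$. By \eqref{eq:gamma},
\[
T/4\geq c_0l-3K\gamma d\geq c_0\theta_0^2d/16,
\]
which contradicts $d>C_1T$.

We can now show that $G(u+T/4,\cdot)$ has slope one on $[0,v]$. Below $v-T/2$, this follows from \eqref{eq:induction} for $3T/2$. Below $\theta(u+T/4)$, it follows from \eqref{eq:varju}. Let $y<v$ be larger than both these numbers. Then $[y-\theta T/4,y]$ is the image under $\phi$ of an interval of length at least $\theta T/(4K)$, which is contained in
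\[
[t^*-T,t^*)\subset[\omega-(C_1+2)T,\omega].
\]
By \eqref{eq:gaps} and \eqref{eq:gamma}, that interval contains a point $t\in\mathscr{B}$. Thus $y\in[\phi(t),\phi(t)+\theta T/4]$, and the slope is one there by Proposition~\ref{pro:main}a). This proves \eqref{eq:induction}, and with it Theorem~\ref{the:entropy}.\qed

\section{Proof of Theorem~\ref{the:main}}\label{sec:main}

\subsection{A lemma on large intersection classes}

We use Falconer's criterion \cite{falconer}, in the form stated in \cite{PR2}. If the sets $E_n$ are open, and
\begin{equation}\label{eq:criterion}
\liminf_{n\to\infty}\mathscr{M}^t_\infty(E_n\cap D)\geq c|D|^t
\end{equation}
holds for all dyadic $D\subset[0,1]$, with $c>0$ independent of $D$, then $\limsup E_n\in\mathscr{G}^t([0,1])$. The next lemma plays the role of the Frostman type lemma of \cite{PR2}, with entropy in place of energy.

\begin{lemma}\label{lem:intersection}
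Let $\lambda\in(\frac12,1)$, $\alpha>1$ and $s=1/\alpha$. Suppose that, along some sequence $n\to\infty$, we have $H_\lambda(n,m)\geq sm-o(n)$ uniformly for $0\leq m\leq\alpha n$. Then $E_\lambda(\alpha)\in\mathscr{G}^s([0,1])$.
\end{lemma}

\begin{proof}
Let $0<t<s$. Choose $\delta>0$ with $\alpha t(1+\delta)<1$, and then $0<\varepsilon<\theta\delta(1-s)$. Let $n$ be a large member of the sequence.

The function $I_{m,0}(f)$ is non-decreasing in $m$. We apply Lemma~\ref{lem:information} and Chebyshev's inequality to a bounded number of equally spaced values of $m$. This shows that at least half of the $f\in\mathscr{P}_n$ satisfy $I_{m,0}(f)\geq sm-\varepsilon n$ for all integers $0\leq m\leq\alpha n$. Let $\eta$ be the law of $(1-\lambda)f(\lambda)$ when $f$ is uniform among these polynomials. For any $f$, the proportion of $g\in\mathscr{P}_n$ with $|g(\lambda)-f(\lambda)|\leq2^{-m}$ is at most $2^{1-I_{m,0}(f)}$. Hence
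\begin{equation}\label{eq:frostman}
\eta(U)\leq C2^{\varepsilon n}|U|^s\qquad\text{for intervals $U$ with }|U|\geq2^{-\alpha n}.
\end{equation}

Put $k=\lceil\delta n\rceil$, $\rho=\lambda^k2^{-\alpha n}$ and $r=2^{-\alpha(n+k)}$. Then $r\leq\rho$, and $\rho^s\leq2^{-n}\leq r^t$ for large $n$. Since $\lambda>\frac12$, the intervals $[y,y+\lambda^k]$ with $y\in F_{\lambda,k-1}$ cover $[0,1]$. Given a dyadic interval $D$, we can therefore choose, for large $n$, at least $c|D|\lambda^{-k}$ disjoint intervals of this kind in the middle third of $D$.

On each of them we place the image of $\eta$ under $x\mapsto y+\lambda^kx$, and we average these measures. The atoms lie in $F_{\lambda,n+k}$. Spreading each atom uniformly over its $r$-neighbourhood gives a probability measure $\mu$ on $E_{\lambda,n+k}(\alpha)\cap D$.

Let $U\subset D$ be an interval. If $|U|\geq\lambda^k$, then $\mu(U)\leq C|U|/|D|$. If $\rho\leq|U|<\lambda^k$, then \eqref{eq:frostman} and the choice of $\varepsilon$ give, for large $n$,
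\[
\mu(U)\leq C|D|^{-1}2^{\varepsilon n}\lambda^{k(1-s)}|U|^s\leq|U|^s.
\]
If $|U|<\rho$, the same estimate shows that the atoms within distance $r$ of $U$ have total mass at most $\rho^s$. Hence
\[
\mu(U)\leq\min\{1,|U|/r\}\,\rho^s\leq(|U|/r)^t\rho^s\leq|U|^t.
\]
In all cases $\mu(U)\leq C(|U|/|D|)^t$, with $C$ independent of $D$ and $n$. So \eqref{eq:criterion} holds along a subsequence of the sets $E_{\lambda,n}(\alpha)$. Since $t<s$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Final part of the proof of Theorem~\ref{the:main}}

Consider the Borel set
\[
\mathscr{N}=\Bigl\{\,\lambda\in(\tfrac12,1):\limsup_{n\to\infty}\frac{H_\lambda(n,n)}n<1\,\Bigr\}.
\]
If $\lambda\notin\mathscr{N}$, then along a sequence of $n$ we have $H_\lambda(n,m)\geq\min\{n,m\}-o(n)$ uniformly in $m\geq0$. By Lemma~\ref{lem:intersection}, we conclude that $\mathscr{E}\subset\mathscr{N}$. Part i) now follows from Theorem~\ref{the:entropy}i), applied to the normalised restrictions of $\nu$ to compact intervals.

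For ii), let $s=1/\alpha$, and let $\mathscr{N}_s$ be the Borel set of those $\lambda$ for which the estimate $H_\lambda(n,m)\geq\min\{n,sm\}-o(n+m)$ fails. By Lemma~\ref{lem:intersection}, we have $\mathscr{E}_\alpha\subset\mathscr{N}_s$. If $\mathscr{N}_s$ had positive $s$-dimensional Hausdorff measure, Frostman's lemma would give a probability measure $\nu$ on a compact subset of $\mathscr{N}_s$ with $\underline{d}_\nu\geq s$ everywhere. This contradicts Theorem~\ref{the:entropy}ii).

Finally, a Borel set of packing dimension larger than $1-\gamma$ carries a probability measure $\nu$ with $\overline{d}_\nu>1-\gamma$ almost everywhere, see \cite[Chapters~2 and~10]{techniques}. By Theorem~\ref{the:entropy}iii), the packing dimension of $\mathscr{N}\cap J$ is therefore at most $1-\gamma$. This proves iii).\qed

\end{document}
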